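\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CTL}{\mathsf{CTL}}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\PNP}{\mathsf{P}^{\mathsf{NP}}}
\newcommand{\PNPlog}{\mathsf{P}^{\mathsf{NP}[\log]}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Net}{\mathbb{O}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\eval}{\mathsf{eval}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\code}[1]{\langle #1\rangle}

\title{An elementary lower bound for branching-time\\ model checking of one-counter processes}
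\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A one-counter net is a finite automaton with one counter and no zero test.
G\"oller and Lohrey proved that model checking such nets is $\PSPACE$-complete
for a fixed $\CTL$ formula $\exists\varphi_1\U\varphi_2$ with
$\varphi_1,\varphi_2$ in the fragment $\EF$. Their lower bound rests on the
serializability of $\PSPACE$ and on $\mathsf{NC}^1$ circuits that turn Chinese
remainder representation into binary. We prove the same theorem by a direct
logspace reduction from QBF that needs neither result. First, we encode truth
assignments by numbers so that every bit is read off a residue and lexicographic
order becomes numerical order. Second, we evaluate a quantified Boolean formula
by a three-line program that only increments its counter. The encoding also
shows that model checking a fixed $\EF$ formula is $\PNP$-complete, which
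G\"oller and Lohrey left open.
\end{abstract}

\section{Introduction}

One-counter processes (OCPs) extend finite automata by a nonnegative counter
that changes by at most one in each step. Those without zero tests are called
one-counter nets (OCNs). Both are subclasses of pushdown systems, for which
$\CTL$ model checking is $\mathsf{EXPTIME}$-complete \cite{Wal00}. Better upper
bounds hold over OCPs: $\PSPACE$ for the modal $\mu$-calculus, and thus for
$\CTL$ \cite{Ser06}, and $\PNP$ for the fragment $\EF$ \cite{GMT09}.

G\"oller and Lohrey \cite[Sec.~7]{GL10} showed that $\CTL$ model checking of OCNs
is $\PSPACE$-hard even for one fixed formula (data complexity); see also
\cite{GL13}. Their net counts through exponentially many numbers and feeds one
bit per number to a finite automaton. This captures $\PSPACE$ by the
serializability theorem \cite{CF91,HLSVW93}, which builds on Barrington's
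theorem. The bit depends on the binary digits of the counter, while the net can
only test residues. They therefore also need the logspace-uniform
$\mathsf{NC}^1$ circuits of Chiu, Davida, and Litow \cite{CDL01} that recover
binary digits from residues.

These two tools were later used for succinct one-counter automata \cite{GHOW10}
and parametric timed automata \cite{GH20}. Direct proofs are known for some
neighbouring problems. Jan\v{c}ar, Osi\v{c}ka, and Sawa \cite{JOS23} avoid both
tools for reachability games on succinct OCNs, using unbounded alternation
between two players. Fearnley and Jurdzi\'nski \cite{FJ15} check the plays of a
quantified subset-sum instance one after another in a single counter, using
updates and bounds written in binary. Neither resource is at hand for a fixed
$\CTL$ formula over an OCN.

In this paper we give an elementary proof of the fixed-formula theorem
(Thm.~\ref{thm:ctl}), with the same class of systems, the same shape of formula,
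and a logspace reduction. Each of the two tools is replaced by one observation.
(i)~The counter need not hold an assignment in binary. We give the $i$th variable
the weight $N/N_i$, where $N_1,\ldots,N_n$ are pairwise coprime and have product
$N$. The residue modulo $N_i$ then reveals the $i$th bit. If each modulus is at
least twice the previous one, the encoding also preserves order
(Lemma~\ref{lem:code}).
(ii)~The net is part of the input, so it may have polynomially many control
locations. This is enough for the usual depth-first evaluation of a quantified
Boolean formula. Besides the current assignment, that procedure remembers only a
level and a truth value, and it visits assignments in increasing order.

Several ingredients are borrowed. Encoding assignments by residues and testing
these on cycles goes back to Stockmeyer and Meyer \cite{SM73}; for one-counter
systems see \cite{JKMS04,GMT09}. Running a $\PSPACE$ computation along a counter
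with little other memory is the idea of Cai and Furst \cite{CF91}. From
\cite{GL10} we take the device of putting residue tests on side branches that are
inspected by the left argument of an until. The cofactors $N/N_i$ are those in
the textbook proof of the Chinese remainder theorem, and superincreasing weights
are familiar from knapsack problems \cite{MH78}. Our contribution is to choose
the moduli so that the cofactors are such weights, and the reductions that this
makes possible.

As a further application, we show that the data complexity of $\EF$ over OCNs is
$\PNP$-complete (Thm.~\ref{thm:ef}). This is left open in \cite[Sec.~8]{GL10},
where the conversion to binary is named as the obstacle, and we know of no
earlier solution. In the table below, (*) marks a new proof and (**) a new lower
bound. The results for a fixed system have separate proofs, which do not use the
two tools and are not revisited here.

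\begin{center}
\begin{tabular}{l|l|l}
\textbf{Logic over OCNs} & \textbf{In \cite{GMT09,GL10}} & \textbf{This paper}\\ \hline
$\CTL$, fixed formula & $\PSPACE$-complete & $\PSPACE$-complete (*)\\ \hline
$\EF$, fixed formula & $\PNPlog$-hard, in $\PNP$ & $\PNP$-complete (**)
\end{tabular}
\end{center}

\section{Preliminaries}

Let $\Nat=\{0,1,\ldots\}$ and $[n]=\{1,\ldots,n\}$. An \emph{assignment} to the
variables $x_1,\ldots,x_n$ is a word $a=a_1\cdots a_n\in\{0,1\}^n$. Assignments
are ordered lexicographically, with $a_1$ most significant. We write $x_i^1$ for
the literal $x_i$ and $x_i^0$ for $\neg x_i$. A \emph{CNF} is a conjunction of
clauses, each a disjunction of literals.

The lower bound for $\CTL$ uses two textbook facts. The $m$th prime is bounded by
a polynomial in $m$. The problem QBF, which asks whether a given sentence
$\mathcal{Q}_1x_1\cdots\mathcal{Q}_nx_n\,C$ with
$\mathcal{Q}_i\in\{\exists,\forall\}$ and a CNF $C$ is true, is
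$\PSPACE$-complete under logspace reductions \cite{SM73,Pap94}.

\section{One-counter nets and computation tree logic}

An OCP consists of a finite set $Q$ of \emph{control locations}, each labelled
with finitely many propositions, a set $\delta_0\subseteq Q\times\{0,1\}\times Q$
of transitions for counter value zero, and a set
$\delta_{>0}\subseteq Q\times\{-1,0,1\}\times Q$ of transitions for positive
counter values. It is an OCN if $\delta_0\subseteq\delta_{>0}$. We specify our
nets by listing the transitions $q\xrightarrow{k}q'$ in $\delta_{>0}$; the set
$\delta_0$ always consists of those with $k\geq0$. The \emph{states} are the pairs
$(q,M)\in Q\times\Nat$. Thus there is a step $(q,M)\to(q',M+k)$ exactly if
$q\xrightarrow{k}q'$ is listed and $M+k\geq0$.

A state $(q,M)$ satisfies the propositions that label $q$. Besides the Boolean
connectives, we use the following operators of $\CTL$, with the semantics of
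\cite{GL10}. A state satisfies
\begin{itemize}
\item $\exists\X\varphi$ if one of its successors satisfies $\varphi$;
\item $\exists\varphi_1\U\varphi_2$ if it starts a finite path whose last state
satisfies $\varphi_2$ and whose earlier states all satisfy $\varphi_1$;
\item $\exists\G\varphi$ if it starts an infinite path whose states all satisfy
$\varphi$.
\end{itemize}
Put $\forall\X\varphi=\neg\exists\X\neg\varphi$ and
$\exists\F\varphi=\exists\,\true\,\U\varphi$. An \emph{$\EF$ formula} is built
from propositions by Boolean connectives, $\exists\X$, and $\exists\F$.

\section{An order-preserving Chinese remainder encoding}\label{sec:code}

Fix $n\geq1$. Cut the sequence of primes into consecutive blocks
$P_1,\ldots,P_n$ with $|P_i|=i$, so that $P_1=\{2\}$, $P_2=\{3,5\}$,
$P_3=\{7,11,13\}$, and so on. Define
\[
N_i=\prod_{p\in P_i}p,\qquad N=N_1\cdots N_n,\qquad w_i=N/N_i,\qquad
\code{a}=\sum_{i=1}^n a_iw_i\quad\text{for } a\in\{0,1\}^n.
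\]
For example, if $n=2$ then $N=30$, and the assignments $00,01,10,11$ have the
codes $0,2,15,17$.

\begin{lemma}\label{lem:code}
Let $a,b\in\{0,1\}^n$ and $M\in\Nat$.
\begin{enumerate}
\item[(a)] We have $\code{a}<N$, and $a<b$ implies $\code{a}<\code{b}$.
\item[(b)] We have $M\equiv\code{a}\pmod N$ if and only if
$M\equiv a_iw_i\pmod{N_i}$ for all $i\in[n]$. Moreover,
$w_i\not\equiv0\pmod{N_i}$ for all $i\in[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $N_1=2$ and $N_{i+1}\geq2N_i$, since $P_{i+1}$ contains more and
larger primes than $P_i$. So each term of the sequence $N,w_1,\ldots,w_n$ is at
most half the preceding one, and each term exceeds the sum of all later ones.
In particular $\code{a}<N$. If $a<b$ and $i$ is the first position where they
differ, then $\code{b}-\code{a}\geq w_i-\sum_{j>i}w_j>0$.

(b) The number $N_i>1$ is coprime to $w_i$ and divides $w_j$ for all $j\neq i$.
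Hence $w_i\not\equiv0$ and $\code{a}\equiv a_iw_i$ modulo $N_i$. The equivalence
follows because $N_1,\ldots,N_n$ are pairwise coprime.
\end{proof}

For a CNF $C$ over $x_1,\ldots,x_n$, let
\[
S(C)=\{M\in\Nat\mid M\equiv\code{a}\ (\mathrm{mod}\ N)
\text{ for some $a\in\{0,1\}^n$ that satisfies } C\}.
\]
By Lemma~\ref{lem:code}(a), different assignments have different codes, and
\begin{equation}\label{eq:S}
\{M\in S(C)\mid M<N\}=\{\code{a}\mid a\text{ satisfies }C\}.
\end{equation}

\section{A fixed CTL formula is hard for PSPACE}

We first build a net that tests membership in $S(C)$, and then use it to evaluate
a quantified formula. We need four propositions $\alpha,\beta,\gamma,\rho$.

\begin{proposition}\label{prop:test}
Let $\chi=\forall\X\,\exists\X\,\forall\X\,\exists\F(\beta\wedge\neg\exists\X\,\true)$.
The following is computable in logspace.

\smallskip\noindent
INPUT: A number $n\geq1$ in unary and a CNF $C$ over $x_1,\ldots,x_n$.

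\smallskip\noindent
OUTPUT: An OCN $\Net(C)$ without infinite paths and a control location $\inp(C)$
such that, for all $M\in\Nat$, we have $(\inp(C),M)\models\chi$ if and only if
$M\in S(C)$.
\end{proposition}

\begin{proof}
Add the clauses $x_i\vee\neg x_i$ for $i\in[n]$ to $C$; this does not change
$S(C)$. The control locations are $\inp(C)$, the clauses, the $2n$ literals, and
locations $c_{p,r}$ for $p\in P_1\cup\cdots\cup P_n$ and $0\leq r<p$. The
proposition $\beta$ labels the locations $c_{p,0}$. The transitions are
\begin{align*}
\inp(C)&\xrightarrow{0}K &&\text{for each clause }K,\\
K&\xrightarrow{0}x_i^b &&\text{for each literal $x_i^b$ of }K,\\
x_i^b&\xrightarrow{0}c_{p,\;bw_i\bmod p} &&\text{for each }p\in P_i,\\
c_{p,r}&\xrightarrow{-1}c_{p,\;(r-1)\bmod p} &&\text{for all $p$ and $r$.}
\end{align*}
Clearly no path is infinite. The primes involved are the first $n(n+1)/2$, so
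they have $O(\log n)$ bits and can be enumerated by trial division. We obtain
$w_i\bmod p$ by multiplying the primes of the other blocks one at a time
modulo $p$. Hence the net is computable in logspace.

The only state without a successor that is reachable from $(c_{p,r},M)$ is
$(c_{p,(r-M)\bmod p},0)$. So $(c_{p,r},M)$ satisfies
$\exists\F(\beta\wedge\neg\exists\X\,\true)$ if and only if $M\equiv r\pmod p$.
Say that the literal $x_i^b$ \emph{matches} $M$ if $M\equiv bw_i$ modulo every
$p\in P_i$, that is, modulo $N_i$. Then $(\inp(C),M)\models\chi$ says that every
clause contains a literal that matches $M$.

By Lemma~\ref{lem:code}(b), the added clauses have this property if and only if
$M\equiv\code{a}\pmod N$ for some assignment $a$. In that case the matching
literals are exactly $x_1^{a_1},\ldots,x_n^{a_n}$, because
$w_i\not\equiv0\pmod{N_i}$. The original clauses then have the property if and
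only if $a$ satisfies $C$.
\end{proof}

Whenever we use a copy of $\Net(C)$ inside a larger net, we label $\inp(C)$ with
$\gamma$, we use $\gamma$ for no other purpose, and we add no transition that
starts in the copy. Let
\[
\psi=\exists\X(\gamma\wedge\chi).
\]
If $q\xrightarrow{0}\inp(C)$ is the only transition from $q$ to a
$\gamma$-labelled location, then Prop.~\ref{prop:test} gives
\begin{equation}\label{eq:test}
(q,M)\models\psi\quad\Longleftrightarrow\quad M\in S(C).
\end{equation}
We can now prove the theorem of G\"oller and Lohrey.

\begin{theorem}\label{thm:ctl}
There are fixed $\EF$ formulas $\varphi_1,\varphi_2$ for which the following
problem is $\PSPACE$-complete under logspace reductions: given an OCN and a
control location $q$, does $(q,0)$ satisfy $\exists\varphi_1\U\varphi_2$? One can
take $\varphi_1=(\alpha\leftrightarrow\psi)$ and $\varphi_2=\rho$.
\end{theorem}

\begin{proof}
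As in \cite{GL10}, the upper bound is a special case of Serre's theorem that
model checking the modal $\mu$-calculus over OCPs is in $\PSPACE$ \cite{Ser06}.

For hardness, let $\Phi=\mathcal{Q}_1x_1\cdots\mathcal{Q}_nx_n\,C$ be an instance
of QBF with $n\geq1$. For $u\in\{0,1\}^i$, let $\val(u)\in\{0,1\}$ be the truth
value of $\mathcal{Q}_{i+1}x_{i+1}\cdots\mathcal{Q}_nx_n\,C$ when $x_1,\ldots,x_i$
are set to $u$. Put $d_i=1$ if $\mathcal{Q}_i=\exists$ and $d_i=0$ if
$\mathcal{Q}_i=\forall$. For $u$ of length $i-1$ we then have
\begin{equation}\label{eq:val}
\val(u)=\begin{cases}\val(u0)&\text{if }\val(u0)=d_i,\\
\val(u1)&\text{otherwise.}\end{cases}
\end{equation}
We proceed in three steps.

\medskip\noindent
\emph{Step 1: a program.} Consider the following deterministic program with one
counter $M$, where $i$ ranges over $[n]$ and $v$ over $\{0,1\}$. It halts at
$\ret_{0,0}$ and at $\ret_{0,1}$.
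\[
\begin{array}{llll}
\eval: & \textbf{if } M\in S(C)
 & \textbf{then goto }\ret_{n,1} & \textbf{else goto }\ret_{n,0}\\[3pt]
\ret_{i,v}: & \textbf{if } v=d_i\text{ or }M\in S(x_i)
 & \textbf{then goto }\ret_{i-1,v} & \textbf{else goto }\nxt_i\\[3pt]
\nxt_i: & \textbf{if } M\in S(x_i)
 & \textbf{then goto }\eval & \textbf{else } M:=M+1;\ \textbf{goto }\nxt_i
\end{array}
\]

\medskip\noindent
\emph{Step 2: the program evaluates $\Phi$.} We show the following.

\smallskip\noindent
\emph{Claim.} Let $0\leq i\leq n$ and $u\in\{0,1\}^i$. Started at $\eval$ with
$M=\code{u0^{n-i}}$, the program reaches $\ret_{i,\val(u)}$ with $M=\code{uy}$
for some $y\in\{0,1\}^{n-i}$.

\smallskip\noindent
\emph{Proof of the claim.} We use downward induction on the length of $u$. For
length $n$, the claim follows from (\ref{eq:S}). Let $u$ have length $i-1$. By
the induction hypothesis for $u0$, the program reaches $\ret_{i,\val(u0)}$ with
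$M=\code{u0y}$ for some $y$. If $\val(u0)=d_i$, it moves to
$\ret_{i-1,\val(u0)}$, and we are done by (\ref{eq:val}).

Otherwise it moves to $\nxt_i$, since $\code{u0y}\notin S(x_i)$, and increments
$M$ until $M\in S(x_i)$. The first assignment after $u0y$ that satisfies $x_i$ is
$u10^{n-i}$. By Lemma~\ref{lem:code}(a) and (\ref{eq:S}), the program therefore
returns to $\eval$ with $M=\code{u10^{n-i}}$. By the induction hypothesis for
$u1$, it then reaches $\ret_{i,\val(u1)}$ with $M=\code{u1y'}$ for some $y'$. Now
$M\in S(x_i)$, so it moves to $\ret_{i-1,\val(u1)}$. By (\ref{eq:val}), this
proves the claim.

\smallskip
For $i=0$ the claim says that the program, started at $\eval$ with $M=0$, halts
at $\ret_{0,1}$ if $\Phi$ is true and at $\ret_{0,0}$ if $\Phi$ is false.

\medskip\noindent
\emph{Step 3: from the program to a net.} Each non-halting line $q$ tests whether
$M\in S(D)$ for one CNF $D\in\{C,x_1,\ldots,x_n\}$. If so, it adds a constant
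$k^+\in\{0,1\}$ to $M$ and jumps to a line $t^+$. If not, it adds a constant
$k^-\in\{0,1\}$ and jumps to a line $t^-$. (For $q=\ret_{i,d_i}$, take $D=x_i$
and two identical branches.)

Make every line, including the two halting ones, a control location. For each
non-halting line $q$, add a copy of $\Net(D)$, two locations $q^+$ and $q^-$, and
the transitions
\[
q\xrightarrow{0}q^{s},\qquad q^{s}\xrightarrow{k^{s}}t^{s},\qquad
q^{s}\xrightarrow{0}\inp(D)\qquad\text{for } s\in\{+,-\}.
\]
Label the locations $q^+$ with $\alpha$, and label $\ret_{0,1}$ with $\rho$. By
Prop.~\ref{prop:test}, this OCN is computable from $\Phi$ in logspace.

At the lines of the program, $\alpha$ and $\psi$ are both false, so
$\varphi_1=(\alpha\leftrightarrow\psi)$ holds. By (\ref{eq:test}), $\varphi_1$
holds at $(q^+,M)$ exactly if $M\in S(D)$, and at $(q^-,M)$ exactly if
$M\notin S(D)$. A path that reaches $\rho$ never enters a copy of a net $\Net(D)$,
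since it could not leave it again. Such a path therefore satisfies $\varphi_1$
throughout if and only if it takes, at every line, the branch that the program
takes. By Step~2, $(\eval,0)\models\exists\varphi_1\U\rho$ if and only if $\Phi$
is true.
\end{proof}

It is remarked in \cite{GL10} that a fixed formula $\exists\G\varphi$ with
$\varphi$ in $\EF$ is hard as well. To obtain this here, add the loop
$\ret_{0,1}\xrightarrow{0}\ret_{0,1}$. The nets $\Net(D)$ have no infinite paths
and the program halts, so $(\eval,0)\models\exists\G\varphi_1$ if and only if
$\Phi$ is true.

\section{A further application: the data complexity of EF}

Since the encoding preserves order, the least element of $S(C)$ is the code of
the least satisfying assignment of $C$. A fixed $\EF$ formula can single out this
element.

\begin{theorem}\label{thm:ef}
Let $\theta=\exists\F\bigl(\alpha\wedge\psi\wedge\neg\exists\F(\rho\wedge\psi)\bigr)$.
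Deciding whether $(q,0)\models\theta$, for a given OCN and control location $q$,
is $\PNP$-complete under polynomial time many-one reductions.
\end{theorem}

\begin{proof}
Model checking $\EF$ over OCPs is in $\PNP$ \cite{GMT09}. For hardness we start,
like \cite{GL10}, from the parity of the greatest satisfying assignment. It is
$\PNP$-complete to decide whether a Boolean formula $F(x_1,\ldots,x_k)$ is
satisfiable and its lexicographically greatest satisfying assignment ends in $1$
\cite{Wag87,Kre88}.

Convert $F(\neg x_1,\ldots,\neg x_k)$ to a CNF $C$ in the standard way, with new
variables $x_{k+1},\ldots,x_n$ for its subformulas. The length-$k$ prefixes of
the satisfying assignments of $C$ are exactly the bitwise complements of the
satisfying assignments of $F$. So we must decide whether $C$ is satisfiable and
its least satisfying assignment $a$ has $a_k=0$.

Take disjoint copies of $\Net(C)$ and $\Net(C\wedge\neg x_k)$. Add locations
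$q_0,q_1,q_2$, label $q_1$ with $\alpha$ and $q_2$ with $\rho$, and add the
transitions
\begin{gather*}
q_0\xrightarrow{1}q_0,\qquad q_0\xrightarrow{0}q_1,\qquad
q_1\xrightarrow{-1}q_2,\qquad q_2\xrightarrow{-1}q_2,\\
q_1\xrightarrow{0}\inp(C\wedge\neg x_k),\qquad q_2\xrightarrow{0}\inp(C).
\end{gather*}
Every state $(q_1,M)$ is reachable from $(q_0,0)$, and $(q_2,M')$ is reachable
from $(q_1,M)$ exactly if $M'<M$. By (\ref{eq:test}), $(q_0,0)\models\theta$ if
and only if there is an $M\in S(C\wedge\neg x_k)$ such that no $M'<M$ lies in
$S(C)$. Since $S(C\wedge\neg x_k)\subseteq S(C)$, this means that $C$ is
satisfiable and $\min S(C)\in S(C\wedge\neg x_k)$. By Lemma~\ref{lem:code}(a), we
have $\min S(C)=\code{a}$ for the least satisfying assignment $a$ of $C$. By
(\ref{eq:S}), this number lies in $S(C\wedge\neg x_k)$ if and only if $a_k=0$.
\end{proof}

\end{document}
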